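# Homology of tropical varieties: irreducibility suffices, and torsion occurs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacking proved that the link of the tropicalization of a complex subvariety of a torus has only top rational homology if all strata of its compactification are smooth and those of positive dimension are connected. We remove the smoothness hypothesis. For an arbitrary equidimensional subvariety, in any characteristic, we bound each Betti number of the link below the top degree by the number of excess irreducible components of the strata of one codimension. The same holds for half-links. We show that rational coefficients are necessary: every finite cyclic group is the fundamental group of the link of a threefold satisfying Hacking's hypothesis. Finally, we prove a sharp connectivity bound that depends only on dimension and codimension.

## 1. Introduction

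Let $\Bbbk$ be an algebraically closed field with the trivial valuation, and let $T$ be an $r$-dimensional torus with character lattice $M$. Let $X\subset T$ be a reduced closed subscheme of pure dimension $d\ge1$. Write $\mathcal A\subset\mathbb R^r$ for its tropical variety and $L=\mathcal A\cap S^{r-1}$ for the link, which has dimension $d-1$.

For a rational fan $\Sigma$, let $\overline X$ be the closure of $X$ in the toric variety $Y(\Sigma)$. Its *strata* are the intersections $X_\sigma=\overline X\cap O_\sigma$ with the torus orbits, including $X_0=X$. We use the following criterion ([T]; [H, Theorems 2.3, 2.4]; [G, §14] over any field).

> **(T)** $|\Sigma|=\mathcal A$ if and only if $\overline X$ is complete and every $X_\sigma$ is nonempty of pure dimension $d-\dim\sigma$.

Fix any fan $\Sigma$ with support $\mathcal A$.

### Previous results

Hacking [H, Theorem 2.5] proved that $\widetilde H_i(L;\mathbb Q)=0$ for $i<d-1$ when $\Bbbk=\mathbb C$ and the following holds.

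> $(*)$ Every $X_\sigma$ is smooth, and is connected if it has positive dimension.

Helm–Katz [HK] and Ulirsch [U] gave analogues over valued fields and in log regular varieties, again with smooth strata. Payne [P] proved rational vanishing for the dual boundary complex of a resolution of any complex affine variety. That complex is in general different from $L$. Adiprasito–Björner [AB] proved homotopical results for half-links of Bergman fans. For arbitrary irreducible $X$, Maclagan–Yu [MY] proved higher connectivity through codimension one, which concerns the adjacency of maximal cones.

The strongest extension of Hacking's theorem that I know is due to Hiatt, Simpson, Wang and Wu [HSWW]. For $\chi\in M_{\mathbb R}$ put
$$L_\chi=L\cap\{\chi\ge0\},\qquad\text{so that } L_0=L.$$
They prove that $L_\chi$ has only top rational homology if $\chi$ vanishes on no ray and $X$ is *H-regular*. This condition requires $\Bbbk=\mathbb C$ and all strata smooth and connected. They also construct an irreducible threefold with smooth strata, some disconnected, for which $H_1(L;\mathbb Q)\ne0$. This disproves the conjecture, recorded in [H], that $L$ is always a bouquet of top-dimensional spheres. Their example does not satisfy $(*)$.

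### New results

Let $n_\sigma$ be the number of irreducible components of $X_\sigma$, counted without multiplicity.

**Theorem A.** *For every $X$ and $\Sigma$ as above, in any characteristic, every $\chi\in M_{\mathbb R}$ and every $i<d-1$,*
$$\dim\widetilde H_i(L_\chi;\mathbb Q)\ \le\sum_{\substack{\sigma\in\Sigma,\ \dim\sigma=i\\ \chi|_\sigma\ge0}}(n_\sigma-1).$$
*In particular, $\widetilde H_i(L;\mathbb Q)=0$ as soon as the strata of codimension exactly $i$ are irreducible.*

**Corollary.** *Suppose every stratum of dimension at least $2$ is irreducible. Then $L$ and all $L_\chi$ have reduced rational homology only in degree $d-1$. The link of every cone of $\Sigma$ also has only top rational homology, so $L$ is Cohen–Macaulay over $\mathbb Q$.*

Smooth connected varieties are irreducible, so this contains the vanishing theorems of [H] and [HSWW]. The strata may now be arbitrarily singular, the boundary strata may be nonreduced, and nothing is assumed about the one-dimensional strata. The example of [HSWW] shows that "at least $2$" cannot be replaced by "at least $3$".

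The coefficients cannot be improved either, even under Hacking's hypothesis.

**Theorem B.** *For every $n\ge1$ there are a complex threefold $X\subset T$ and a smooth fan $\Sigma$ with support $\mathcal A$ such that all strata are smooth and connected and $\pi_1(L)\cong\mathbb Z/n$.*

Multiplying by $\mathbb G_m^{d-3}$ suspends the link $d-3$ times and gives $\widetilde H_{d-2}(L;\mathbb Z)=\mathbb Z/n$. So in every dimension $d\ge3$, Hacking's theorem fails with coefficients in $\mathbb Z$ or in any field of positive characteristic. Torsion was known to occur in boundary complexes of singular affine varieties (Kollár's example in [P]) and in posets of layers of toric arrangements [PP]. To my knowledge it was not known for tropical links satisfying $(*)$.

An integral statement does hold in a smaller range, with no hypothesis on the strata.

**Theorem C.** *If $X$ has codimension $c\ge1$ in $T$, then $L$ is $(\lceil r/c\rceil-3)$-connected. Among equidimensional $X$ this is sharp for all $r>c\ge1$.*

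Theorem C is a tropical analogue of Faltings' bound on cohomological dimension [Fa]. The three proofs are independent.

## 2. Proof of Theorem A

As in [H], we combine weights with the vanishing theorem for affine varieties. The new step is to form the Gysin spectral sequence on the smooth ambient toric variety and then restrict it to the singular compactification. Its top row sees only irreducible components.

### 2.1. Refining the fan

Write $\sigma^\circ$ for the relative interior of a cone $\sigma$. Equalities in the next lemma are set-theoretic.

**Lemma 2.1.**

1. *The closure of $X_\sigma$ is $\overline X\cap\overline{O_\sigma}$.*
2. *Let $\pi:Y(\Sigma')\to Y(\Sigma)$ come from a refinement. Then the closure $\overline X'$ of $X$ in $Y(\Sigma')$ is $\pi^{-1}(\overline X)$. If $\tau\in\Sigma'$ and $\tau^\circ\subset\sigma^\circ$, the components of $X'_\tau=\overline X'\cap O_\tau$ are the preimages in $O_\tau$ of the components of $X_\sigma$.*

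*Proof.* Consider the multiplication map $T\times\overline X\to Y(\Sigma)$. Its fibre over a point of $O_\sigma$ is $X_\sigma\times\mathbb G_m^{\dim\sigma}$, which has pure dimension $d$. Every component of the source dominates the normal target. By Chevalley's criterion [EGA, 14.4.4], the map is universally open (compare [H, Lemma 2.7]).

Let $B$ be $\overline{O_\sigma}$ or $Y(\Sigma')$. The base change to $B$ is the multiplication map $T\times(\overline X\times_{Y(\Sigma)}B)\to B$. It is open, so the preimage of the dense orbit of $B$ is dense. This proves both statements about closures. The last assertion follows because $O_\tau\to O_\sigma$ is a trivial torus bundle. ∎

Let $\Delta=\{\sigma\in\Sigma:\chi|_\sigma\ge0\}$. For $\sigma\notin\Delta$, the set $\sigma^\circ\cap\{\chi\ge0\}$ is empty or homeomorphic to a closed half-space. Hence, in Borel–Moore homology,
$$H^{BM}_p(\sigma^\circ\cap\{\chi\ge0\};\mathbb Q)=\begin{cases}\mathbb Q&\text{if }\sigma\in\Delta\text{ and }p=\dim\sigma,\\0&\text{otherwise.}\end{cases}\tag{1}$$
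It follows that
$$\widetilde H_{p-1}(L_\chi;\mathbb Q)=H_p^{BM}(\mathcal A\cap\{\chi\ge0\};\mathbb Q)=H^{BM}_p(|\Delta|;\mathbb Q).$$
So both sides of Theorem A depend only on the signs of $\chi$ on the rays of $\Sigma$, and we may assume $\chi\in M$.

Choose a smooth refinement $\Sigma'$ each of whose cones lies in $\{\chi\ge0\}$ or in $\{\chi\le0\}$. Let $\Delta'$ be the subfan with support $\mathcal A\cap\{\chi\ge0\}$. Put
$$Y'=Y(\Delta'),\qquad U=\overline X'\cap Y',\qquad X\overset{j}{\hookrightarrow}U\overset{\iota}{\hookrightarrow}Y'.$$
The character $\chi$ extends to a morphism $\overline X'\to\mathbb P^1$, and $U$ is the preimage of $\mathbb A^1$. Thus $U\to\mathbb A^1$ is proper. This includes the case $\chi=0$, where the map is constant and $U=\overline X'$.

### 2.2. A vanishing lemma

We use étale cohomology with coefficients in $\mathbb Q_\ell$, where $\ell$ is invertible in $\Bbbk$.

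**Lemma 2.2.** *$H^q_c(U,Rj_*\mathbb Q_\ell)=0$ for $q>d$.*

*Proof.* Let $f:X\to\mathbb G_m$ be given by $\chi$, and let $u:\mathbb G_m\to\mathbb A^1$ be the inclusion. By properness, the group equals $H^q_c(\mathbb A^1,Ru_*Rf_*\mathbb Q_\ell)$. Since $f$ is affine, Artin's theorem [SGA4, XIV 3.1] gives $\dim\operatorname{supp}R^bf_*\mathbb Q_\ell\le d-b$. It therefore suffices to show, for a constructible sheaf $\mathcal F$ on $\mathbb G_m$, that
$$H^a_c(\mathbb A^1,Ru_*\mathcal F)=0\quad\text{for }a>\dim\operatorname{supp}\mathcal F.$$

This is clear if the support is finite. In general, Verdier duality identifies the dual group, up to a twist, with
$$H^{2-a}\big(\mathbb A^1,u_!R\mathcal Hom(\mathcal F,\mathbb Q_\ell)\big).$$
This is zero for $a>2$. For $a=2$, an element is a homomorphism $\mathcal F\to\mathbb Q_\ell$ that vanishes on a punctured neighbourhood of $0$. Its image is a finitely supported subsheaf of a constant sheaf, so it is zero. ∎

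### 2.3. The main step

For $\tau\in\Delta'$ of dimension $p$, let $V_\tau\subset Y'$ be the orbit closure, which is smooth of codimension $p$. Put $Z_\tau=U\cap V_\tau$. By (T), it has dimension $d-p$, and its components of that dimension are the closures of the components of $X'_\tau$. So
$$D_\tau=H_c^{2d-2p}(Z_\tau,\mathbb Q_\ell)(d-p)$$
has a basis $\{\delta_W\}$ dual to the fundamental classes of these components $W$.

Cup product with the cycle class of $V_\tau$, taken with supports, defines Gysin maps
$$\gamma:D_\tau\to D_{\tau'}\quad(\tau'\text{ a facet of }\tau),\qquad \varepsilon:D_\tau\to H^{2d}_c(U,\mathbb Q_\ell)(d)\xrightarrow{\operatorname{tr}}\mathbb Q_\ell .$$
They satisfy $\varepsilon\gamma=\varepsilon$. Cycle classes are compatible with intersection by Cartier divisors [SGA4½, Cycle]. This gives two facts.

* **(G1)** $\gamma(\delta_W)$ is a combination of the $\delta_{W'}$ with $W\subset W'$.
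* **(G2)** $\varepsilon(\delta_W)$ is the coefficient of $W$ in the cycle $V_\tau\cdot[U]$. It is a positive integer, since this cycle is a proper intersection of $U$ with $p$ effective Cartier divisors.

Let $C_p=\bigoplus_{\dim\tau=p}\mathbb Q_\ell$ be the cellular chain complex of $\Delta'$, so that $H_p(C)=\widetilde H_{p-1}(L_\chi;\mathbb Q_\ell)$. Let $D_p=\bigoplus_{\dim\tau=p}D_\tau$, with differential given by the maps $\gamma$ and the same signs. By (G2), $\varepsilon:D\to C$ is a surjective chain map.

**Proposition 2.3.** *The map $H_p(D)\to H_p(C)$ is zero for $p<d$.*

*Proof.* On $Y'$ consider the complex $\mathcal K^p=\bigoplus_{\dim\tau=p}\mathbb Q_{\ell,V_\tau}$, with signed restriction maps. Checking stalks shows that $\iota^*\mathcal K$ is a resolution of $j_!\mathbb Q_{\ell,X}$. Restriction also gives a chain map $C^\vee\otimes\mathbb Q_{\ell,U}\to\iota^*\mathcal K$.

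Filter these complexes by the degree $p$. Functoriality of $R\mathcal Hom$ and the trace give morphisms of filtered complexes
$$\begin{aligned}P:=R\Gamma_c\big(U,\iota^*R\mathcal Hom(\mathcal K,\mathbb Q_\ell)\big)&\longrightarrow R\Gamma_c\big(U,R\mathcal Hom(\iota^*\mathcal K,\mathbb Q_\ell)\big)\\&\longrightarrow C\otimes R\Gamma_c(U,\mathbb Q_\ell)\longrightarrow C(-d)[-2d].\end{aligned}\tag{2}$$
Here $C_p$ sits in cohomological degree $-p$. The second term is $R\Gamma_c(U,Rj_*\mathbb Q_\ell)$. By Lemma 2.2, the composite
$$H^{2d-p}(P)\longrightarrow H_p(C)(-d)\tag{3}$$
is zero for $p<d$.

Purity on the smooth variety $Y'$ gives $R\mathcal Hom(\mathbb Q_{\ell,V_\tau},\mathbb Q_\ell)=\mathbb Q_{\ell,V_\tau}(-p)[-2p]$. So the spectral sequence of $P$ is
$$E_1^{-p,q}=\bigoplus_{\dim\tau=p}H_c^{q-2p}(Z_\tau,\mathbb Q_\ell)(-p)\ \Longrightarrow\ H^{q-p}(P).$$
The rows $q>2d$ vanish for dimension reasons. The row $q=2d$ is the complex $D(-d)$, and (2) induces $\varepsilon$ on it.

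All our varieties and their components are defined over a finitely generated subfield of $\Bbbk$, whose Galois group acts on the spectral sequence. By Deligne's theorem [D, 3.3.4], applied after spreading out, $H^a_c$ of any variety has weights at most $a$. So row $q$ has weights at most $q$, while row $2d$ is pure of weight $2d$.

Consequently all differentials $d_s$ with $s\ge2$ leaving row $2d$ vanish. None enters that row, since the rows above it are zero. Hence the edge map $H^{2d-p}(P)\to H_p(D)(-d)$ is surjective. Its composite with $H_p(\varepsilon)$ is the zero map (3), which proves the proposition. ∎

### 2.4. Counting

Let $J=\ker(\varepsilon:D\to C)$. For $i<d-1$, Proposition 2.3 and the long exact sequence give an injection
$$\widetilde H_i(L_\chi;\mathbb Q_\ell)=H_{i+1}(C)\hookrightarrow H_i(J).\tag{4}$$

Call $\sigma\in\Sigma$ the *carrier* of $\tau\in\Delta'$ if $\tau^\circ\subset\sigma^\circ$. By Lemma 2.1, the basis $\delta_W/\varepsilon(\delta_W)$ of $D_\tau$ is indexed by the components of $X_\sigma$. In this basis $\varepsilon$ is the sum of the coordinates.

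Suppose a facet $\tau'$ of $\tau$ has the same carrier $\sigma$. If $W\subset W'$, then $W$ and $W'$ lie over the same component of $X_\sigma$. So $\gamma:D_\tau\to D_{\tau'}$ is diagonal by (G1). Since $\varepsilon\gamma=\varepsilon$, it is the identity matrix.

Now filter $J$ by the dimension of the carrier. The associated graded complex is a direct sum over $\sigma\in\Sigma$. The summand for $\sigma$ is $\mathbb Q_\ell^{\,n_\sigma-1}$ tensored with the cellular Borel–Moore complex of $\sigma^\circ\cap\{\chi\ge0\}$. By (1),
$$\dim H_i(J)\le\sum_{\sigma\in\Delta,\ \dim\sigma=i}(n_\sigma-1).$$
Together with (4), this proves Theorem A. ∎

*Proof of the Corollary.* The first assertion is immediate. By Lemma 2.1(1) and (T), the tropical variety of $(X_\sigma)_{\rm red}\subset O_\sigma$ is the star of $\sigma$, and its strata are the $X_\tau$ with $\tau\supset\sigma$. Apply the first assertion to it. ∎

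## 3. Proof of Theorem B

The threefold will be the complement of an arrangement of abelian surfaces in an abelian threefold. The dual complex of such an arrangement can have finite fundamental group, but disconnected intersections usually prevent it from being a tropical link. We avoid this by using the Hesse configuration, in which the line through any two points contains a third.

### 3.1. The Hesse configuration

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$ and $K=\mathbb Q(\omega)$. Consider the nine linear forms
$$a_i=z-\omega^ix,\qquad b_j=z-\omega^jy,\qquad c_k=y-\omega^kx\qquad(i,j,k\in\mathbb Z/3).$$
We also denote them by $f_e$, $e\in I$. They satisfy twelve three-term relations with unit coefficients:
$$\sum\omega^ia_i=\sum\omega^jb_j=\sum\omega^kc_k=0,\qquad a_{j+k}=b_j+\omega^jc_k .$$
Call the corresponding triples *lines*. Any two elements of $I$ lie on exactly one line.

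Consider a subset of $I$ that contains the line through any two of its elements. If it is proper and has $s$ elements, joining them to an outside element shows $2s+1\le9$. If it contains three noncollinear elements, the same count gives $s\ge7$. Hence **any three noncollinear forms generate all nine over $\mathcal O$.**

In particular, the nonempty flats of the configuration are the singletons, the lines, and $I$. For a flat $F$ put $W_F=\bigcap_{e\in F}\ker f_e\subset K^3$.

### 3.2. A lattice

**Lemma 3.1.** *For every $n\ge1$ there is a $\mathbb Z$-lattice $\Lambda\subset K^3$ of rank $6$ such that:*

* *(a) if $F$ is a flat, $u\in K^3$, and $f_e(u)\in f_e(\Lambda)$ for all $e\in F$, then $u\in\Lambda+W_F$;*
* *(b) $\Lambda\big/\sum_e(\Lambda\cap W_e)\cong\mathbb Z/n$.*

*Proof.* Both conditions can be checked after localization. So it suffices to construct an $R$-lattice satisfying (a), with quotient $R/n$ in (b), for $R=\mathbb Z[1/3]$ and for $R=\mathbb Z_{(3)}$. The intersection of the two is the required lattice.

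**Step 1.** *There are $t\in K^3$ and multiples $g_e\in K^\times f_e$ such that $g_e(t)\in\mathbb Q^\times$, the module $G=\sum Rg_e$ has rank $5$, and the three $g_e$ on any line are part of an $R$-basis of $G$.*

Write $\alpha_i,\beta_j,\gamma_k$ for the multiples of $a_i,b_j,c_k$. In both cases we take $\alpha_i=a_i$, and $\alpha_i(t)=1$.

*The case $R=\mathbb Z[1/3]$.* Let $\theta=\omega-\omega^2$, so that $\theta^2=-3$. Take
$$t=(0,\theta,1),\qquad(\beta_0,\beta_1,\beta_2)=\big(\omega^2b_0,\ (3+\omega^2)b_1,\ \omega^2b_2\big),\qquad\gamma_k=\theta c_k .$$
The values $\beta_j(t)$ are $-2,7,1$, and $\gamma_k(t)=-3$. Also
$$\beta_0=\beta_2+\theta y,\qquad\beta_1=\beta_2+3z-\theta y .$$
So the $\alpha$'s, the $\gamma$'s and the $\beta$'s are bases of
$$\langle x,\omega x,z\rangle_R,\qquad\langle x,\omega x,\theta y\rangle_R,\qquad\langle z,\theta y,\beta_2\rangle_R$$
respectively, and $G$ has basis $x,\omega x,z,\theta y,\beta_2$. Any triple $\alpha_i,\beta_j,\gamma_k$ maps to a basis of $G/\langle x,\omega x\rangle_R$.

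*The case $R=\mathbb Z_{(3)}$.* Take
$$t=(0,1+3\omega,1),\qquad(\beta_0,\beta_1,\beta_2)=\big(\omega^2b_0,\ (1-\omega)b_1,\ (\omega^2-1)b_2\big),\qquad\gamma_k=(1+3\omega^2)c_k .$$
The values $\beta_j(t)$ are $-3,6,3$, and $\gamma_k(t)=7$. Also
$$\beta_1=\beta_2+\alpha_0+\alpha_1+\alpha_2,\qquad\gamma_k=\beta_2-\beta_0-\alpha_{k+1}+2\alpha_{k+2}.$$
So $G$ has basis $\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_2$. We must check that each line is independent in $G/3G$. This is clear for the $\alpha$'s and for the $\beta$'s. For the $\gamma$'s it follows from $\gamma_k\equiv(\beta_2-\beta_0-\sum_i\alpha_i)+\alpha_k$. For a mixed triple, note that $\beta_j$ and $\gamma_k$ remain independent modulo all the $\alpha$'s.

**Step 2: the lattice.** Define $\operatorname{im}:K\to\mathbb Q$ by $\operatorname{im}(a+b\omega)=b$, and put $m_e=\operatorname{im}\circ g_e$. The map $g\mapsto\operatorname{im}\circ g$ is injective on $K$-linear forms, and $m_e(t)=0$. So the $m_e$ span the $\mathbb Q$-dual of $K^3/\mathbb Qt$. Put
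$$\Gamma=\{u\in K^3:m_e(u)\in R\text{ for all }e\},\qquad\Gamma_e=\Gamma\cap W_e,\qquad\Lambda^0=\sum_e\Gamma_e .$$
Then $\Gamma/\mathbb Qt=\operatorname{Hom}_R(G,R)$.

Since $\ker m_e=W_e\oplus\mathbb Qt$, the module $\Gamma_e$ maps isomorphically onto the kernel of $m_e$ in $\Gamma/\mathbb Qt$. Any two of the $g_e$ are part of a basis of $G$, so two such kernels generate $\Gamma/\mathbb Qt$. Thus $\Lambda^0$ is an $R$-lattice spanning $K^3$, and $\Lambda^0+\mathbb Qt=\Gamma$. Write $\Lambda^0\cap\mathbb Qt=Rt_0$ and set
$$\Lambda=\Lambda^0+R\,\frac{t_0}{n}\ \subset\ \Gamma .$$
Then $\Lambda\cap W_e=\Gamma_e$ and $\Lambda/\Lambda^0\cong R/n$. This is (b).

**Step 3: condition (a).** It is trivial for singletons. Let $F$ be a line or $I$, and let $u$ be as in (a). Then $m_e(u)\in R$ for $e\in F$.

After subtracting an element of $\Lambda$, we may assume $m_e(u)=0$ for all $e\in F$. For $F=I$ this is because $\Gamma=\Lambda+\mathbb Qt$. For a line it is because $(m_e)_{e\in F}:\Lambda\to R^3$ is onto, by Step 1.

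Counting dimensions gives $\bigcap_{e\in F}\ker m_e=W_F\oplus\mathbb Qt$. So after subtracting an element of $W_F$, we may assume $u\in\mathbb Qt\subset\Gamma$. Choose $e\in F$ and $\lambda\in\Lambda$ with $f_e(\lambda)=f_e(u)$. Then $u-\lambda\in\Gamma_e\subset\Lambda$, so $u\in\Lambda$. ∎

### 3.3. The threefold

Multiply $\Lambda$ by an integer so that $f_e(\Lambda)\subset3\mathcal O$ for all $e$. Put
$$A=\mathbb C^3/\Lambda,\qquad E_e=\mathbb C/f_e(\Lambda),\qquad S_e=\mathcal O/f_e(\Lambda)\subset E_e .$$
Each $S_e$ is a finite subgroup containing $E_e[3]$. By (a), the kernel of $A\to\prod_{e\in F}E_e$ is connected for every flat $F$. For $F=I$ it is trivial, so $A$ is an abelian subvariety of $\prod_eE_e$. Define
$$X=A\cap\prod_e(E_e\setminus S_e).$$

Let $T_e$ be the torus whose character lattice is the group of units of $E_e\setminus S_e$ modulo constants. Choosing representatives of a basis gives a map $E_e\setminus S_e\to T_e$. In Hesse normal form, $E_e$ is a plane cubic that meets the coordinate triangle transversally in exactly $E_e[3]$. The coordinate ratios are therefore units, and the map is a locally closed embedding.

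For $s\in S_e$, a translate of a coordinate ratio is a unit with a simple zero at $s$. So $\operatorname{ord}_s$ is a primitive cocharacter of $T_e$. These cocharacters span distinct rays, because each divisor $[s]-[s']$ has a principal multiple. Let $\Pi_e$ be the fan formed by these rays. Then $E_e$ is a closed subvariety of $Y(\Pi_e)$, and it meets the divisor of the ray $\operatorname{ord}_s$ transversally in the single point $s$.

Hence $X$ is closed in $T=\prod T_e$, and its closure in the toric variety of $\Pi=\prod\Pi_e$ is $A$. The cones of $\Pi$ are indexed by *labels*: tuples $s=(s_e)_{e\in F}$ with $F\subset I$ and $s_e\in S_e$. We order labels by extension. A point $a\in A$ lies in the orbit with label $(f_e(a))_{e\in F(a)}$, where
$$F(a)=\{e:f_e(a)\in S_e\}.$$
By §3.1, $F(a)$ is a flat.

Let $\mathcal P$ be the poset of nonempty labels of points of $A$. If $s\in\mathcal P$ has domain $F$, the points with label $s$ form a dense open subset $A_s$ of a coset of $\ker(A\to\prod_{e\in F}E_e)$. So $A_s$ is smooth and **connected**. The restriction of $s$ to any nonempty flat in $F$ is the label of a nearby point, and so also lies in $\mathcal P$.

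Let $\Pi'$ be the barycentric subdivision of $\Pi$. Its cones are indexed by chains of nonempty labels. Let $\overline X$ be the strict transform of $A$ in $Y(\Pi')$. We use the standard description of the wonderful model of a hyperplane arrangement ([DP]; [T, §4]).

> Let $W\subset\mathbb C^F$ be a linear subspace contained in no coordinate hyperplane. Modify $\mathbb C^F$ by the barycentric subdivision of the orthant. The strict transform of $W$ is smooth and transverse to all orbits. It meets the orbit of a chain $\emptyset\ne F_1\subsetneq\dots\subsetneq F_k=F$ if and only if all $F_j$ are flats. The intersection is then a product of complements of projective hyperplane arrangements.

The product $\prod E_e$ is transverse to the orbits of $Y(\Pi)$. Near a point $a\in A$, its boundary is a union of coordinate hyperplanes indexed by $F(a)$, and $A$ is a linear subspace in the same analytic coordinates. So, up to smooth factors, we are in the situation just described, with $W$ the image of $(f_e)_{e\in F(a)}:\mathbb C^3\to\mathbb C^{F(a)}$.

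It follows that $\overline X$ meets the orbit of a chain $s_1<\dots<s_k$ exactly when all $s_j$ lie in $\mathcal P$. The intersection is transverse, and it is a fibre bundle over $A_{s_k}$ with connected fibre. It is therefore smooth and connected of dimension $3-k$.

Let $\Sigma\subset\Pi'$ be the subfan of chains in $\mathcal P$. The complete variety $\overline X$ lies in $Y(\Sigma)$, so $|\Sigma|=\mathcal A$ by (T). Thus all strata are smooth and connected, and **$L$ is the order complex of $\mathcal P$.**

### 3.4. The fundamental group

Consider the hyperplanes $\{f_e=\alpha\}\subset\mathbb C^3$ with $e\in I$ and $\alpha\in\mathcal O$. Let $\widetilde{\mathcal P}$ be the poset of nonempty intersections of one or more of them, ordered by reverse inclusion. Let $\widetilde L$ be its order complex.

For a finite affine arrangement of rank $3$, the corresponding order complex is homotopy equivalent to a possibly trivial bouquet of $2$-spheres [WW]. Every finite subcomplex of $\widetilde L$ lies in such a complex. Hence $\widetilde L$ is simply connected.

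By §3.1, the elements of $\widetilde{\mathcal P}$ are the subspaces $u+\mathbb C W_F$, where $F$ is a nonempty flat and $f_e(u)\in\mathcal O$ for all $e\in I$. Sending such a subspace to the label $(f_e(u))_{e\in F}$ defines a surjection $\widetilde{\mathcal P}\to\mathcal P$. By (a), its fibres are the $\Lambda$-orbits. In both posets, a chain amounts to its largest element together with a flag of subflats. Therefore $L=\widetilde L/\Lambda$.

Armstrong's theorem [A] concerns a simplicial group action on a simply connected complex. It says that the fundamental group of the quotient is the group modulo the subgroup generated by the elements with a fixed point.

Translations preserve the flat attached to a vertex, so an element of $\Lambda$ with a fixed point fixes a vertex. The stabilizer of $u+\mathbb CW_F$ is $\Lambda\cap W_F$. By (b),
$$\pi_1(L)\cong\Lambda\Big/\sum_e(\Lambda\cap W_e)\cong\mathbb Z/n .$$
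This proves Theorem B. ∎

## 4. Proof of Theorem C

We apply Morse theory to a perturbed distance function from $L$ on $S=S^{r-1}$. The index estimate is a second variation argument in the manner of Frankel [Fr]. We use two facts.

**Maximum principle.** *A linear form that is nonnegative on the tangent cone of $\mathcal A$ at a point vanishes on that cone.*

Indeed, the tangent cone is the tropicalization of an initial degeneration [MS, §3.3]. Its image under a character is the tropicalization of a closed subset of $\mathbb G_m$, so it is $\{0\}$ or $\mathbb R$. This proves the claim for rational forms, and these generate the cone of all nonnegative forms.

**Morse theory for minimum functions** ([APS]; see also [GR]). Let $g$ be a Lipschitz function on a closed manifold $S$. A point is *critical* if its Clarke subdifferential contains $0$. Call a critical point $x$ *nondegenerate* if $g=\min(g_1,\dots,g_k)$ near $x$, with the $g_j$ smooth and equal at $x$, and the following hold at $x$:

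* the $dg_j$ are affinely independent;
* $\sum\lambda_jdg_j=0$ for some $\lambda_j>0$;
* $\sum\lambda_j\operatorname{Hess}g_j$ is nondegenerate on $\bigcap_j\ker dg_j$, of index $\nu$ say.

Suppose $a$ is a regular value and $\{g>a\}$ contains finitely many critical points, all nondegenerate. Then, up to homotopy, $S$ is obtained from $\{g\le a\}$ by attaching one cell of dimension $k-1+\nu$ for each of them.

**Step 1: the function.** Put $\Phi_0(x,y)=1-\langle x,y\rangle$ on $S\times S$, and $g_0(x)=\min_{y\in L}\Phi_0(x,y)$. The maximum principle at the origin gives $g_0\le1$. Choose $0<\epsilon<1/4$ such that $\{g_0\le4\epsilon\}$ retracts onto $L$.

Let $\Phi$ be $\Phi_0$ plus a small generic polynomial, with $|\Phi-\Phi_0|<\epsilon$. We allow a degree large enough that $2$-jets at any $r+1$ distinct points can be prescribed. Put $g(x)=\min_{y\in L}\Phi(x,y)$. For $2\epsilon<a<3\epsilon$ we have
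$$L\subset\{g\le a\}\subset\{g_0\le4\epsilon\},$$
so $L$ is a retract of $\{g\le a\}$.

**Step 2: nondegeneracy.** For a maximal cone $\sigma$, let $S_\sigma$ be the great $(d-1)$-sphere in its span. Given $k\le r+1$ and maximal cones $\sigma_1,\dots,\sigma_k$, consider the system
$$d_y\Phi(x,y_j)|_{TS_{\sigma_j}}=0,\qquad\Phi(x,y_1)=\dots=\Phi(x,y_k),\qquad\sum_j\lambda_j\,d_x\Phi(x,y_j)=0.\tag{5}$$
The unknowns are $x\in S$, distinct points $y_j\in S_{\sigma_j}$, and real numbers $\lambda_j$ with sum $1$.

There are as many equations as unknowns, and the equations depend submersively on the perturbation. By parametric transversality, for generic $\Phi$ all solutions are nondegenerate. They form a discrete semialgebraic set, so they are finite in number. By the same dimension count, no solution satisfies any of the following additional conditions of positive codimension:

* some $\lambda_j=0$;
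* some $y_j$ lies in a proper face of $\sigma_j$;
* the Hessian of $\Phi(x,\cdot)|_{S_{\sigma_j}}$ is singular at some $y_j$.

Let $x$ be critical for $g$. By Danskin's theorem, the subdifferential at $x$ is the convex hull of the $d_x\Phi(x,y)$ over the minimizers $y\in L$. By Carathéodory's theorem, $0$ is a positive convex combination of $k\le r$ of these, coming from minimizers $y_1,\dots,y_k$.

By the maximum principle, each minimizer satisfies the first equation of (5) for every maximal cone containing it. So we obtain a solution of (5). There is no further minimizer, since it would give a solution with $\lambda_{k+1}=0$.

Each $y_j$ is thus a nondegenerate minimum in the interior of a maximal cell of $L$. The implicit function theorem gives $g=\min_jg_j$ near $x$, where $g_j(x')=\Phi(x',y_j(x'))$ is smooth. Eliminating the $y_j$ from (5) leaves the nondegenerate system
$$g_1=\dots=g_k,\qquad\sum\lambda_jdg_j=0.$$
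Its Jacobian is the bordered Hessian. Invertibility of that matrix gives the first and third conditions in the definition above. So $g$ has finitely many critical points, all nondegenerate. Fix a regular value $a\in(2\epsilon,3\epsilon)$.

**Step 3: the index.** If $x$ is critical and $g(x)>a$, then $\epsilon\le\Phi_0(x,y_j)\le3/2$. We claim that, if $\Phi$ is sufficiently $C^2$-close to $\Phi_0$, then $dg_j\ne0$ and $\operatorname{Hess}g_j$ is negative definite on some $(d-1)$-dimensional subspace $H_j\subset\ker dg_j$.

First consider the compact set of pairs $(x,y)\in S\times S_\sigma$ with $\epsilon\le\Phi_0(x,y)\le3/2$ and $d_y\Phi_0|_{TS_\sigma}=0$. On it $d_x\Phi_0\ne0$, because $y\ne\pm x$. Every unit vector $v\in T_yS_\sigma$ is orthogonal to both $x$ and $y$. So $v\in\ker d_x\Phi_0$, and
$$\Phi_0(x\cos s+v\sin s,\ y\cos s+v\sin s)=\Phi_0(x,y)\cos^2s .$$
Hence $\operatorname{Hess}\Phi_0\le-2\epsilon$ in the direction $(v,v)$.

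For $\Phi$ close to $\Phi_0$, each pair $(x,y_j)$ is close to this compact set. Let $v\mapsto v'$ be the orthogonal projection of $T_{y_j}S_{\sigma_j}$ to $\ker d_x\Phi\subset T_xS$. It is close to the identity, so it is injective and $\operatorname{Hess}\Phi$ is negative in all directions $(v',v)$ with $v\ne0$. Let $H_j$ be its image. Since $g_j(x')\le\Phi(x',y')$ near $(x,y_j)$, with equality at that point, the claim follows.

Now $\ker dg_j$ has dimension $r-2$, so $H_j$ has codimension $c-1$ in it. The space $\bigcap_j\ker dg_j$ has dimension $r-k$. Therefore
$$\nu\ge\dim\bigcap_jH_j\ge(r-k)-k(c-1)=r-kc .$$
The attached cell has dimension
$$k-1+\nu\ \ge\ k-1+\max(0,r-kc)\ \ge\ \frac rc-1 .$$

Thus $S$ is obtained from $\{g\le a\}$ by attaching cells of dimension at least $\lceil r/c\rceil-1$. As $S$ is $(r-2)$-connected, $\{g\le a\}$ is $(\lceil r/c\rceil-3)$-connected. So is its retract $L$.

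**Sharpness.** Let $k=\lceil r/c\rceil$, and let $X$ be a union of $k$ subtori of codimension $c$ whose tropicalizations are linear subspaces in general position. Any $k-1$ of these subspaces meet nontrivially, and all $k$ meet only in $0$. So the intersection lattice is Boolean. In the Ziegler–Živaljević decomposition of the link of a subspace arrangement [ZZ], the origin contributes the order complex of the proper part of this lattice as a wedge summand. That complex is $S^{k-2}$, so $L$ is not $(k-2)$-connected. ∎
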